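# Final coalgebras in accessible categories: the terminal chain converges whenever it exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karazeris, Matzaris and Velebil gave sufficient conditions for a finitary endofunctor of a finitely accessible category to have a final coalgebra. We give a necessary and sufficient condition for every accessible endofunctor of every accessible category. It follows from a convergence theorem: the transfinite chain generated by an algebra converges whenever its limits exist. This also removes the hypothesis that monomorphisms are preserved from Worrell's convergence theorem. We bound the number of steps and show that, under GCH, the bound is the optimal cardinal for every regular size. In ZFC, we construct a finitary functor given by countable data that needs at least $\omega_2$ steps.

## 1. Introduction

We work in ZFC and use [AR] for standard facts on accessible categories.

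Let $F$ be an endofunctor of $\mathcal K$. A *cochain* is a diagram indexed by the opposite of a nonzero ordinal. The *chain of an algebra* $a:FA\to A$ is given, as far as the limits exist, by
$$A_0=A,\qquad A_{\alpha+1}=FA_\alpha,\qquad A_\alpha=\lim_{\beta<\alpha}A_\beta\quad(\alpha\text{ a limit ordinal}).$$
Its connecting maps are determined by $a_{1,0}=a$, by $a_{\beta+1,\alpha+1}=Fa_{\beta,\alpha}$, and by the limit cones. It *converges at* $\delta$ if $a_{\delta+1,\delta}$ is invertible. For $A$ terminal this is the *terminal chain* $(W_\alpha,w_{\beta,\alpha})$. It is classical that if the terminal chain converges at $\delta$, then $W_\delta$ is a final coalgebra.

A *solution* of a coalgebra $c:X\to FX$ in $A$ is a map $f:X\to A$ with $f=a\circ Ff\circ c$. The algebra is *corecursive* if every coalgebra has exactly one solution [CUV]. It has *natural solutions* if one can choose solutions $f_X$ such that $f_Yh=f_X$ for all coalgebra homomorphisms $h:X\to Y$ (compare the Bloom algebras of [AHM]).

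### Known results

**Existence.** Accessible endofunctors of locally presentable categories have final coalgebras [MP, B].

Beyond the cocomplete case, Karazeris, Matzaris and Velebil [KMV], building on Leinster [L], treat finitary $F$ on finitely accessible $\mathcal K$. A *complex* is a sequence of maps $a_n\to Fa_{n+1}$ with all $a_n$ finitely presentable. Their *Strong Solvability Condition* (SSC) says that complexes form a filtered category, with morphisms oriented as in $\mathcal K$. Their *Weak Solvability Condition* (WSC) asks only that each finite diagram of complexes have a cocone at level $0$. They prove:

- SSC implies that a final coalgebra exists.
- WSC implies SSC under a finiteness hypothesis called compactness.
- Under compactness, both conditions are equivalent to existence if $F$ is *pointed*, that is, admits a natural transformation $\mathrm{Id}\to F$.

Their journal version covers all finitary endofunctors of linear orders.

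**Convergence.** Worrell [W] proved that the terminal chain of an accessible endofunctor of a locally presentable category converges *if the functor preserves monomorphisms*. Countable bounds are known under intersection-preservation hypotheses together with chain conditions [AMM] or finite Krull dimension [FBF]. Adámek and Sousa [AS, §6] give, for each ordinal $\alpha$, a finitary functor that needs at least $\alpha$ steps.

### New results

If $\mathcal K$ and $F$ are accessible, there is a regular $\lambda$ such that $\mathcal K$ is $\lambda$-accessible and $F$ preserves $\lambda$-filtered colimits [AR, 2.19]. Fix such a $\lambda$, taking $\lambda=\aleph_0$ for finitary functors on finitely accessible categories. Let $\mathcal C$ be a skeleton of the $\lambda$-presentable objects, and put
$$|X|=\sum_{a\in\mathcal C}|\mathcal K(a,X)|.$$
For an infinite cardinal $\mu$, say that $F$ has *size at most* $\mu$ if $\mathcal C$ has at most $\mu$ morphisms and $|Fb|\le\mu$ for all $b\in\mathcal C$. Define
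$$\rho(\mu)=\begin{cases}(2^{\mu})^+&\text{if }\mu^{\aleph_0}=\mu,\\ (2^{\mu^+})^+&\text{otherwise.}\end{cases}$$

**Theorem A (convergence).** *Let $F$ be an accessible endofunctor of an accessible category, of size at most $\mu$. Let $A$ be an algebra with $|A|\le\mu$ whose chain exists below $\rho(\mu)$. Then the chain converges at some $\delta<\rho(\mu)$. For every coalgebra $X$, composition with $a_{\delta,0}$ is a bijection from coalgebra homomorphisms $X\to A_\delta$ to solutions $X\to A$.*

**Theorem B (existence).** *For an accessible endofunctor $F$ of an accessible category $\mathcal K$, the following are equivalent.*

1. *$F$ has a final coalgebra.*
2. *$F$ has a corecursive algebra whose chain exists.*
3. *$F$ has an algebra with natural solutions whose chain exists.*

*If $\mathcal K$ has limits of cochains, then:*

- *(a) $F$ has a final coalgebra if and only if it has a corecursive algebra.*
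- *(b) If $\mathcal K$ has a terminal object, then $F$ has a final coalgebra, computed by the terminal chain.*
- *(c) A pointed $F$ has a final coalgebra if and only if $\mathcal K$ has a terminal object.*

**Theorem C (solvability without compactness).** *Let $F$ be a finitary endofunctor of a finitely accessible category $\mathcal K$, of size at most $\mu$. If the terminal chain exists below $\mu^+$, then SSC holds. No smaller ordinal can replace $\mu^+$.*

*If $F$ is pointed and $\mathcal K$ has limits of cochains of length less than $\mu^+$, then WSC, SSC, the existence of a final coalgebra, and the existence of a terminal object are all equivalent.*

**Theorem D (lower bounds).** *There are finitary endofunctors of locally finitely presentable categories as follows.*

1. *For each uncountable regular $\kappa$, one of size at most $\kappa^{<\kappa}$ whose terminal chain does not converge below $\kappa^+$.*
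2. *One of size $\aleph_0$ whose terminal chain does not converge below $\omega_2$.*

*Hence, under GCH, $\rho(\mu)$ cannot be replaced by a smaller cardinal in Theorem A for any regular $\mu$.*

The equivalence in Theorem B assumes neither finitarity, compactness nor pointedness. It applies strictly beyond SSC even for finitary functors. For example, on a discrete category with three objects, the functor that fixes one object and swaps the others has a final coalgebra but fails WSC. In Theorem C, the existence of limits is an alternative to compactness; we do not claim that compactness implies it.

**Examples.** The models of any universal first-order theory, with homomorphisms, form an accessible category with limits of cochains. Accessibility holds because the models are closed under substructures and filtered colimits [AR, 2.36]. For limits, write each axiom as a finite clause $\bigwedge\varphi_i\to\bigvee\psi_j$ of atomic formulas. If a tuple in the limit satisfies the premises, then some fixed $\psi_j$ holds at cofinally many stages, and therefore in the limit.

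Thus, if the terminal structure is a model, *every* accessible endofunctor has a final coalgebra. This covers linear orders and linearly ordered groups. It includes non-finitary functors, such as the one sending a linear order to its chain of countably generated down-sets.

## 2. Three elementary lemmas

In this section, chains are indexed by all ordinals or by those below a fixed limit ordinal.

- A *lower chain* is a cochain $(E_\alpha,\iota_{\beta,\alpha})$ with maps $c_\alpha:E_{\alpha+1}\to FE_\alpha$ natural in $\alpha$.
- An *upper chain* is a cochain $(Y_\alpha,p_{\beta,\alpha})$ with maps $v_\alpha:FY_\alpha\to Y_{\alpha+1}$ natural in $\alpha$, such that $Y_0$ is terminal and $Y_\alpha=\lim_{\beta<\alpha}Y_\beta$ at limit ordinals.

A coalgebra is a constant lower chain. The terminal chain is an upper chain with $v_\alpha=\mathrm{id}$.

**Lemma 1.** *Given a lower and an upper chain, there is a natural family $h_\alpha:E_\alpha\to Y_\alpha$ with $h_{\alpha+1}=v_\alpha\circ Fh_\alpha\circ c_\alpha$.*

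*Proof.* Define $h_\alpha$ recursively, using the universal property at $0$ and at limits. At a successor we must check that $p_{\alpha+1,\beta}h_{\alpha+1}=h_\beta\iota_{\alpha+1,\beta}$ for $\beta\le\alpha$. Use induction on $\beta$. The zero and limit cases follow from the universal property. For $\beta=\gamma+1$, the left side is
$$v_\gamma\, F(p_{\alpha,\gamma}h_\alpha)\,c_\alpha=v_\gamma\, Fh_\gamma\, F\iota_{\alpha,\gamma}\,c_\alpha=h_{\gamma+1}\,\iota_{\alpha+1,\gamma+1}.\qquad\square$$

A *sequence* is a family $m_n:X_n\to FX_{n+1}$, $n\in\mathbb N$. Equivalently, it is a coalgebra of the endofunctor $\tilde F(X_n)_n=(FX_{n+1})_n$ of $\mathcal K^{\mathbb N}$. Lower and upper chains for $F$ give such chains for $\tilde F$ by taking constant families.

**Lemma 2.** *Suppose $W_\alpha$ exists. For each sequence there is exactly one family $b_{n,\alpha}:X_n\to W_\alpha$ with*
$$b_{n,\alpha}=w_{\alpha+1,\alpha}\circ Fb_{n+1,\alpha}\circ m_n.\tag{1}$$
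*These families are natural in the sequence, compatible with the maps $w_{\beta,\alpha}$, and satisfy $b_{n,\alpha+1}=Fb_{n+1,\alpha}\circ m_n$.*

*Proof.* Lemma 1 for $\tilde F$ gives compatible families satisfying the last equation, and hence (1). Suppose $(f_n)$ also satisfies (1). For $\beta<\alpha$,
$$w_{\alpha,\beta+1}f_n=F(w_{\alpha,\beta}f_{n+1})\,m_n.$$
Induction on $\beta\le\alpha$ now gives $w_{\alpha,\beta}f_n=b_{n,\beta}$ for all $n$. This proves uniqueness, and naturality follows from uniqueness. $\square$

The third lemma is the usual rank argument for trees.

**Lemma 3.** *Let $S$ be a directed graph with at most $\nu$ vertices, where $\nu$ is infinite. Let $(S_\alpha)_{\alpha<\nu^+}$ be decreasing sets of vertices such that every vertex of $S_{\alpha+1}$ has an edge into $S_\alpha$. Then, for some $\alpha<\nu^+$, every vertex of $S_\alpha$ starts an infinite path (repetitions allowed).*

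*Proof.* By cardinality, $S_\alpha=S_{\alpha+1}$ for some $\alpha<\nu^+$. Choose successive edges within this set. $\square$

## 3. The finitary case

In this section $\mathcal K$ is finitely accessible and $F$ is finitary of size at most $\mu$. Complexes are the sequences of objects of $\mathcal C$; their use goes back to [L, KMV]. Every map $a\to FX$ with $a\in\mathcal C$ factors as
$$a\xrightarrow{m}Fa'\xrightarrow{Fx}FX,\qquad a'\in\mathcal C.\tag{2}$$

For a diagram $D$ of complexes, let $D_n$ be its diagram at level $n$. Lemma 2 gives a cocone $b_{n,\alpha}:D_n\to W_\alpha$.

**Lemma 4.** *Suppose the terminal chain exists below $\mu^+$, and let $D$ be a finite diagram of complexes. There is $\alpha<\mu^+$ with the following property. If $q:D_0\to c$ is a cocone with $c\in\mathcal C$ through which $b_{0,\alpha}$ factors, then $q$ is level $0$ of a cocone on $D$ in the category of complexes.*

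*Proof.* Take as vertices the pairs $(n,q)$ where $q:D_n\to c$ is a cocone with $c\in\mathcal C$. There are at most $\mu$ of them. Draw an edge from $(n,q)$ to $(n+1,q':D_{n+1}\to c')$ if some $m':c\to Fc'$ satisfies
$$m'q^d=F(q'^{\,d})\,m_n^d\qquad\text{for every index }d\text{ of }D.\tag{3}$$
An infinite path starting at $(0,q)$ gives a cocone of complexes extending $q$.

Let $S_\alpha$ consist of the $(n,q)$ such that $b_{n,\alpha}$ factors through $q$. These sets decrease. Suppose $(n,q)\in S_{\alpha+1}$, so that some $z:c\to FW_\alpha$ satisfies $zq^d=F(b^d_{n+1,\alpha})\,m^d_n$ for all $d$.

The object $W_\alpha$ is the colimit of the canonical diagram on the filtered category $\mathcal C/W_\alpha$, and $F$ preserves this colimit. Hence there are $z':c'\to W_\alpha$, a cocone $q':D_{n+1}\to c'$, and $m':c\to Fc'$ with
$$z'q'=b_{n+1,\alpha},\qquad z=Fz'\circ m'.$$
The two sides of (3) become equal after composition with $Fz'$. There are finitely many such equations, and their domains are finitely presentable. So (3) holds after passing to a later object of $\mathcal C/W_\alpha$.

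Thus $(n,q)$ has an edge into $S_\alpha$, and Lemma 3 applies. $\square$

**Proposition 5.** *If $\mathcal K$ is locally finitely presentable, the terminal chain converges below $\rho(\mu)$.*

*Proof.* A final coalgebra $\tau:T\to FT$ exists [MP, B, KMV], and $\tau$ is invertible by Lambek's lemma. Lemma 1 gives compatible maps $t_\alpha:T\to W_\alpha$ with $t_{\alpha+1}=Ft_\alpha\circ\tau$.

A complex $(a_n,m_n)$ makes $\coprod a_n$ a coalgebra. It therefore has a unique family $h_n:a_n\to T$ with $\tau h_n=Fh_{n+1}\circ m_n$. By Lemma 2,
$$b_{n,\alpha}=t_\alpha h_n.\tag{4}$$
Conversely, repeated use of (2) shows that every map $a\to T$ with $a\in\mathcal C$ is the map $h_0$ of some complex. In particular, $|T|\le\mu^{\aleph_0}$.

**Step 1: some $t_\theta$ is monic.** Let $x,y:a\to T$, with $a\in\mathcal C$, satisfy $t_\alpha x=t_\alpha y$ for all $\alpha<\mu^+$. Choose a complex with $a_0=a+a$ and $h_0=[x,y]$. By (4), each $b_{0,\alpha}$ with $\alpha<\mu^+$ factors through the codiagonal $q:a+a\to a$. Lemma 4 extends $q$ to a morphism of complexes. By uniqueness of the family $(h_n)$, the map $h_0$ factors through $q$. Hence $x=y$.

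It follows that $t_\theta$ is monic for $\theta=\mu^+$. If $\mu^{\aleph_0}=\mu$, there are at most $\mu$ pairs $x\ne y$ to separate, and we instead choose $\theta<\mu^+$ with $t_\theta$ monic. In both cases $\nu=2^{\mu+|\theta|}$ satisfies $\nu^+=\rho(\mu)$.

**Step 2: some $w_{\eta,\theta}$ with $\theta\le\eta<\nu^+$ factors through $t_\theta$.** By (2), $|FX|\le\mu\cdot|X|$. A map into a limit is determined by its components, so induction gives $|W_\alpha|\le2^{\mu+|\alpha|}$. Thus $|W_\theta|\le\nu$.

Take as vertices all maps $x:a\to W_\theta$ with $a\in\mathcal C$. Draw an edge from $x$ to $x':a'\to W_\theta$ if
$$x=w_{\theta+1,\theta}\circ Fx'\circ m\quad\text{for some }m:a\to Fa'.$$
By Lemma 2 and (4), a vertex that starts an infinite path factors through $t_\theta$.

Let $S_\alpha$ be the set of vertices that factor through $w_{\theta+\alpha,\theta}$. These sets decrease. If $x=w_{\theta+\alpha+1,\theta}\,z$, write $z=Fz'\circ m$ as in (2). Then
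$$x=w_{\theta+1,\theta}\circ F(w_{\theta+\alpha,\theta}\,z')\circ m,$$
so $x$ has an edge into $S_\alpha$.

Lemma 3 gives $\eta=\theta+\alpha<\nu^+$ such that $w_{\eta,\theta}z$ factors through $t_\theta$ for every $z:a\to W_\eta$ with $a\in\mathcal C$. Since $t_\theta$ is monic, these factorizations form a cocone on $\mathcal C/W_\eta$. They induce $r:W_\eta\to T$ with $t_\theta r=w_{\eta,\theta}$.

**Step 3: the factorization propagates along the chain.** Put $r_\alpha=r\,w_{\eta+\alpha,\eta}$. We claim that, for all $\alpha$,
$$w_{\eta+\alpha,\theta+\alpha}=t_{\theta+\alpha}\,r_\alpha.\tag{5}$$
First note that if $w_{\eta+\alpha,\theta+\alpha}=t_{\theta+\alpha}f$ for some $f$, then $f=r_\alpha$. To see this, compose with $w_{\theta+\alpha,\theta}$ and cancel $t_\theta$.

Equation (5) holds for $\alpha=0$. If it holds for $\alpha$, applying $F$ gives
$$w_{\eta+\alpha+1,\theta+\alpha+1}=t_{\theta+\alpha+1}\circ\tau^{-1}\circ Fr_\alpha,$$
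so it holds for $\alpha+1$ by the preceding remark. For limit $\alpha$ and $\beta<\alpha$, both sides of (5) become $w_{\eta+\alpha,\theta+\beta}$ after projection to $W_{\theta+\beta}$. These projections are jointly monic, which completes the induction.

Now take the ordinal product $\delta=\eta\cdot\omega<\nu^+$. Then $\eta+\delta=\theta+\delta=\delta$, so (5) reads
$$\mathrm{id}_{W_\delta}=t_\delta r_\delta.$$
Also $t_\delta$ is monic, because $w_{\delta,\theta}t_\delta=t_\theta$. Hence $t_\delta$ is invertible. So are $t_{\delta+1}=Ft_\delta\circ\tau$ and $w_{\delta+1,\delta}=t_\delta\, t_{\delta+1}^{-1}$. $\square$

## 4. Proofs of Theorems A, B and C

**Proof of Theorem A.** Let $\widehat{\mathcal C}=[\mathcal C^{op},\mathbf{Set}]$, and let $N:\mathcal K\to\widehat{\mathcal C}$ be the restricted Yoneda embedding. It is fully faithful and preserves $\lambda$-filtered colimits and all existing limits.

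Let $\hat F$ be the cocontinuous endofunctor of $\widehat{\mathcal C}$ extending $NF|_{\mathcal C}$. Since $\mathcal C/X$ is $\lambda$-filtered, we have, naturally in $X$,
$$\hat FNX\cong\operatorname*{colim}_{b\to X}NFb\cong NFX.$$
Define an endofunctor $F_A$ of the slice $\widehat{\mathcal C}/NA$ by
$$F_A(X\to NA)=\bigl(\hat FX\to\hat FNA\cong NFA\xrightarrow{Na}NA\bigr).$$
The slice is locally finitely presentable. The functor $F_A$ is cocontinuous, so it is finitary, *whatever the value of $\lambda$*.

The size of $F_A$ is at most $\mu$. Indeed, finitely presentable presheaves are finite colimits of representables, so there are at most $\mu$ of them up to isomorphism. Each such $X$ is finitely generated, and both $X$ and $\hat FX$ have at most $\mu$ elements. Since $|A|\le\mu$, each has at most $\mu$ maps to $NA$. These maps are the finitely presentable objects of the slice.

By Proposition 5, the terminal chain of $F_A$ converges at some $\delta<\rho(\mu)$. Limits of cochains in the slice are computed in $\widehat{\mathcal C}$. So, below $\rho(\mu)$, this terminal chain is $(NA_\alpha\to NA)$. Since $N$ reflects isomorphisms, $a_{\delta+1,\delta}$ is invertible.

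Finally, an $F_A$-coalgebra is an $\hat F$-coalgebra together with a solution in $NA$. The finality of $NA_\delta\to NA$ gives the stated bijection. $\square$

**Lemma 6.** *Suppose idempotents split in a category, and there is an object $Q$ with maps $e_X:X\to Q$ such that $e_Yh=e_X$ for all $h:X\to Y$. Then the category has a terminal object.*

*Proof.* The map $e_Q$ is idempotent. Write $e_Q=ip$ with $pi=\mathrm{id}_E$. Each $X$ has the map $pe_X$ to $E$, and every $f:X\to E$ satisfies $f=pe_Qif=pe_X$. $\square$

Idempotents split in an accessible category. They therefore split in its category of $F$-coalgebras: give the retract of $(X,c)$ the structure $Fp\circ c\circ i$.

**Proof of Theorem B.** (1)⇒(2). If $(T,\tau)$ is final, then $(T,\tau^{-1})$ is corecursive. Its chain exists and consists of isomorphisms.

(2)⇒(3). Unique solutions are natural.

(3)⇒(1). Apply Theorem A with $\mu$ large enough. The natural solutions lift uniquely to homomorphisms $e_X:X\to A_\delta$, and uniqueness gives $e_Yh=e_X$. Apply Lemma 6 to the category of coalgebras.

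Statement (a) is now immediate. Statement (b) follows from Theorem A with $A$ terminal. For (c), let $\pi:\mathrm{Id}\to F$ be natural and let $T$ be a final coalgebra. Every morphism $X\to Y$ is a homomorphism $(X,\pi_X)\to(Y,\pi_Y)$. Hence the unique homomorphisms $(X,\pi_X)\to T$ satisfy the hypothesis of Lemma 6 in $\mathcal K$. This direction uses no limits. The converse is (b). $\square$

**Proof of Theorem C.** Let $D$ be a finite diagram of complexes, possibly empty, and take $\alpha$ from Lemma 4. The cocone $b_{0,\alpha}$ factors through a cocone with vertex in $\mathcal C$, because $W_\alpha$ is a filtered colimit of such objects. So $D$ has a cocone, and SSC holds.

For sharpness, let $\gamma<\mu^+$ be a limit ordinal. Take the poset $\gamma^{op}$ and add two incomparable elements below it. Every directed subset has a greatest element, so this poset is finitely accessible. Let $F$ fix the two new elements and send $\beta$ to $\beta+1$. Then $W_\beta=\beta$ for all $\beta<\gamma$. The two new elements are the only coalgebras, so there is no final coalgebra, and SSC fails.

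Now suppose $F$ is pointed and the stated limits exist. A terminal object gives SSC by the first part. SSC gives a final coalgebra by [KMV], and a final coalgebra gives a terminal object as in B(c). Clearly SSC implies WSC. Finally, WSC applied to the constant complexes $(a,\pi_a)$ shows that $\mathcal C$ is filtered. The colimit $E$ of $\mathcal C\hookrightarrow\mathcal K$ then satisfies $\mathcal K(a,E)=\operatorname{colim}_b\mathcal C(a,b)=1$ for all $a\in\mathcal C$. Hence $E$ is terminal. $\square$

## 5. Proof of Theorem D

We construct a functor for which every element of a coalgebra determines a set of fewer than $\kappa$ simplices. We then show that convergence below $\kappa^+$ would produce an element determining $\kappa$ simplices.

### 5.1 The functor

Let $\mathcal V$ be the many-sorted variety of semi-simplicial join-semilattices with zero. An object consists of semilattices $X(k)$, $k\ge0$, and homomorphisms $d_i:X(k)\to X(k-1)$ for $k\geq 1$ and $0\le i\le k$. They satisfy $d_id_j=d_{j-1}d_i$ for $i<j$. Write $\partial$ for the last face in each degree.

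Define a variant of décalage by
$$(HX)(k)=\operatorname{coeq}\bigl(d_{k+1},d_{k+2}:X(k+2)\rightrightarrows X(k+1)\bigr),\qquad d_i[x]=[d_ix].$$
The face identities show that these faces are well defined, and that $[x]\mapsto\partial x$ is a natural morphism $\varepsilon:HX\to X$.

For a morphism $u:G\to X$, let
$$\Phi u:G\longrightarrow G+_{HG}HX$$
be the map into the pushout of $\varepsilon_G$ and $Hu$. This defines a finitary endofunctor of the arrow category of $\mathcal V$. It restricts to a finitary endofunctor of each coslice $G/\mathcal V$, where we write $\Phi X$ for the pushout.

Colimits in $\mathcal V$ are computed degreewise. So every element of $(\Phi X)(k)$ has the form $g\vee[x]$ with $g\in G(k)$ and $x\in X(k+1)$. Moreover, for $g'\in G(k+1)$ and $z\in X(k+2)$,
$$[ug']=\partial g',\qquad[d_{k+1}z]=[d_{k+2}z].\tag{6}$$

Fix an uncountable regular $\kappa$. Fix a set $\mathcal L$ of linear orders of size less than $\kappa$ that contains a copy of every ordinal below $\kappa$. A *$k$-simplex* is a tuple
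$$(L;q_0>\dots>q_k),\qquad L\in\mathcal L,\ q_i\in L,$$
and $d_i$ deletes $q_i$. Sets of $k$-simplices, with unions and direct images, form an object $\Omega$ of $\mathcal V$. From now on, $G\subseteq\Omega$ is the subobject of sets of size less than $\kappa$.

### 5.2 An upper chain

If $L$ is well-ordered, the *rank* of $(L;q_0>\dots>q_k)$ is the order type of $\{q\in L:q<q_k\}$, which is less than $\kappa$. Otherwise the rank is $\infty$. Write $y\equiv_sy'$ if $y$ and $y'$ contain the same simplices of rank less than $s$.

Faces do not lower ranks, and $\partial$ strictly raises ordinal ranks. So $\equiv_s$ is a congruence, and
$$y\equiv_sy'\quad\Longrightarrow\quad\partial y\equiv_{s+1}\partial y'.\tag{7}$$
Put $Y_s=\Omega/{\equiv_s}$, and identify its elements with sets of simplices of rank less than $s$. Then $Y_0$ is terminal, $Y_s=\lim_{r<s}Y_r$ at limit ordinals, and $Y_{\kappa+1}=Y_\kappa$. By (7), the maps
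$$\Phi Y_s\to Y_{s+1},\qquad g\vee[y]\mapsto g\cup\partial y,$$
make $(Y_s)$ an upper chain in $G/\mathcal V$.

**Lemma 7.** *For every sequence $t^n:T^n\to\Phi T^{n+1}$ in $G/\mathcal V$, there are morphisms $f^n:T^n\to Y_\kappa$ such that*
$$t^nx=g\vee[x']\quad\Longrightarrow\quad f^nx\equiv_\kappa g\cup\partial f^{n+1}x'.\tag{8}$$
*Every set $f^nx$ has size less than $\kappa$.*

*Proof.* Lemma 1 for $\tilde\Phi$, at stages $\kappa$ and $\kappa+1$, gives (8).

Given $x_0$ in $T^n$, choose $g_j$ and $x_{j+1}$ recursively with $t^{n+j}x_j=g_j\vee[x_{j+1}]$. Suppose a simplex $\sigma_0\in f^nx_0$ lies in no $\partial^jg_j$. Then (8) yields simplices $\sigma_j\in f^{n+j}x_j$ with $\partial\sigma_{j+1}=\sigma_j$. They give an infinite descending sequence in a well-ordered $L$, which is impossible. So $f^nx_0\subseteq\bigcup_j\partial^jg_j$, and this union has size less than $\kappa$. $\square$

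### 5.3 A lower chain

Fix $\delta<\kappa^+$ and put $\gamma=\delta+\kappa$. As in the usual construction of canonical functions, write $\gamma+1$ as an increasing union of sets $D_\xi$, $\xi<\kappa$, of size less than $\kappa$. Arrange that $\xi\cup\{\gamma\}\subseteq D_\xi$. Choose order isomorphisms $j_\xi:D_\xi\to L_\xi\in\mathcal L$. The order type of $L_\xi$ is at least $\xi$, so there are $\kappa$ distinct orders $L_\xi$.

For a nonempty strictly decreasing tuple $\sigma$ in $D_\xi$ and for $\xi\le\eta\le\kappa$, put
$$g_\sigma^{\xi,\eta}=\{(L_\zeta;j_\zeta\sigma):\xi\le\zeta<\eta\}.$$
This set belongs to $G$ when $\eta<\kappa$.

Define $E_\alpha\in G/\mathcal V$ by generators and relations. It has a generator $e_\sigma^\xi$ of degree $k$ for each $\xi<\kappa$ and each strictly decreasing $(k+1)$-tuple $\sigma$ in $D_\xi$ with $\min\sigma\ge\alpha$. The relations are
$$d_ie^\xi_\sigma=e^\xi_{d_i\sigma},\qquad e_\sigma^\xi=g_\sigma^{\xi,\eta}\vee e_\sigma^\eta\quad(\xi\le\eta<\kappa).\tag{9}$$
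The connecting maps $\iota$ send each generator to the generator of the same name. Define $c_\alpha:E_{\alpha+1}\to\Phi E_\alpha$ by
$$c_\alpha(e_\sigma^\xi)=g_\sigma^{\xi,\eta}\vee[e^\eta_{\sigma\beta}],\qquad\text{where }\alpha\le\beta<\min\sigma,\quad \xi\le\eta<\kappa,\quad \beta\in D_\eta.\tag{10}$$
Here $\sigma\beta$ is $\sigma$ with $\beta$ appended.

The value in (10) does not depend on $\eta$. Indeed, for $\eta\le\eta'<\kappa$, equations (6) and (9) give
$$[e^\eta_{\sigma\beta}]=g_\sigma^{\eta,\eta'}\vee[e^{\eta'}_{\sigma\beta}].$$
It does not depend on $\beta$ either. If $\beta>\beta'$ are both allowed and $\eta$ is large, then $e^\eta_{\sigma\beta}$ and $e^\eta_{\sigma\beta'}$ are the last two faces of $e^\eta_{\sigma\beta\beta'}$, and (6) applies.

To see that (10) respects each relation in (9), use the same $\beta$ and the same large index on both sides. The same choice proves naturality in $\alpha$. So $(E_\alpha,c_\alpha)$ is a lower chain.

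**Lemma 8.** *There is no sequence $t^n:T^n\to\Phi T^{n+1}$ in $G/\mathcal V$ admitting morphisms $h^n:E_\delta\to T^n$ with*
$$t^n\circ h^n\circ\iota_{\delta+1,\delta}=\Phi h^{n+1}\circ c_\delta\quad\text{for all }n.\tag{11}$$

*Proof.* Suppose otherwise. Take $f^n$ from Lemma 7 and put $y_\sigma^{n,\xi}=f^nh^n(e_\sigma^\xi)$. For $\delta\le\beta<\min\sigma$ and large $\eta<\kappa$, we have
$$y_\sigma^{n,\xi}\equiv_\kappa g_\sigma^{\xi,\eta}\cup\partial y_{\sigma\beta}^{n+1,\eta},\qquad g_\sigma^{\xi,\kappa}=g_\sigma^{\xi,\eta}\cup\partial g_{\sigma\beta}^{\eta,\kappa}.\tag{12}$$
The first formula follows from (8), (10) and (11). The second holds by definition.

We show by induction on $s\le\kappa$ that, for all $n$, $\xi$ and $\sigma$,
$$\min\sigma\ge\delta+s\quad\Longrightarrow\quad y_\sigma^{n,\xi}\equiv_sg_\sigma^{\xi,\kappa}.$$
The zero and limit cases are immediate. To pass from $s$ to $s+1$, take $\beta=\delta+s$ in (12) and apply (7).

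Now take $s=\kappa$ and $\sigma=(\gamma)$. The set $y^{0,0}_{(\gamma)}$ then contains all the simplices $(L_\zeta;j_\zeta\gamma)$ with $\zeta<\kappa$. There are $\kappa$ of these, contradicting Lemma 7. $\square$

**Proof of D(1).** Let $\mathcal L$ be the set of ordinals below $\kappa$. Then $G$ has $\kappa^{<\kappa}$ elements. So $G/\mathcal V$ is a finitary variety with that many operation symbols, and $\Phi$ has size at most $\kappa^{<\kappa}$.

Suppose the terminal chain of $\Phi$ converges at $\delta<\kappa^+$. Lemma 1 gives $h_\delta:E_\delta\to W_\delta$. Then $T^n=W_\delta$, $t^n=w_{\delta+1,\delta}^{-1}$ and $h^n=h_\delta$ satisfy (11), contradicting Lemma 8. $\square$

### 5.4 Reduction to countable data

Take $\kappa=\omega_1$, and let $\mathcal L$ be the set of all subsets of $\mathbb Q$. The object $G$ is uncountable, but we can recover it from the final coalgebra of a functor of countable size.

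Let $B=\mathbb N^{\mathbb N}$. We use two standard facts [K]. Every nonempty Polish space is a continuous image of $B$. Every Borel subset of $B^r$ is the projection of the set of infinite branches of a tree on $\mathbb N^r\times\mathbb N$.

**A presentation of $G$.** The $k$-simplices form a closed subspace $\Sigma_k$ of $2^{\mathbb Q}\times\mathbb Q^{k+1}$, where $\mathbb Q$ is discrete. Choose a continuous surjection $B\to(\Sigma_k\sqcup\{*\})^{\mathbb N}$. Taking the set of entries other than $*$ gives a surjection $\pi_k:B\to G(k)$. The relations
$$\pi_kx=\emptyset,\qquad\pi_kx\cup\pi_ky=\pi_kz,\qquad d_i\pi_kx=\pi_{k-1}y\tag{13}$$
are Borel, since they are obtained from closed conditions on the entries by countable unions and intersections. List them as $R_j\subseteq B^{r_j}$, $j\in\mathbb N$. Choose trees $\mathcal T_j$ representing them, each containing the empty node $\emptyset$.

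Let $\mathcal R$ be the category of sets equipped with an $r_j$-ary relation $R_{j,s}$ for each $j$ and each $s\in\mathcal T_j$. Define an endofunctor by $PZ=\mathbb N\times Z$, where $R_{j,s}$ holds of $((m_i,z_i))_i$ if and only if there is $l\in\mathbb N$ with
$$s'=s^\frown(\bar m,l)\in\mathcal T_j\quad\text{and}\quad R_{j,s'}(\bar z).$$

Make $B$ an object of $\mathcal R$ by declaring $R_{j,s}(\bar x)$ when $s^\frown(\bar x,y)$ is a branch of $\mathcal T_j$ for some $y\in B$. Then $\tau=(\mathrm{head},\mathrm{tail}):B\to PB$ is a final coalgebra. Indeed, the unique stream map out of any coalgebra preserves the relations, because successive witnesses $l$ form the required $y$. In $B$ we have $R_{j,\emptyset}=R_j$.

For $Z\in\mathcal R$, let $\Gamma Z\in\mathcal V$ have a generator $\langle k,z\rangle$ of degree $k$ for each $k$ and each $z\in Z$. For every tuple in $R_{j,\emptyset}$, impose the corresponding equation of (13), with $\langle k,-\rangle$ in place of $\pi_k$.

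The map $\Gamma B\to G$ induced by the $\pi_k$ is an isomorphism. It is surjective, the equations reduce every term to a generator, and the union equations with $x=y$ identify generators having the same image.

**The category and the functor.** Let $\mathcal K$ have as objects the families
$$\bigl(Z,(u^n:\Gamma P^nZ\to X^n)_{n\in\mathbb N}\bigr),\qquad Z\in\mathcal R,\ X^n\in\mathcal V,$$
with the evident morphisms. Define
$$F\bigl(Z,(u^n)_n\bigr)=\bigl(PZ,(\Phi u^{n+1})_n\bigr).$$
This is well defined because $\Phi u^{n+1}$ has domain $\Gamma P^n(PZ)$.

Since $P^nZ=\mathbb N^n\times Z$, a morphism $u^n$ amounts to unary operations $Z\to X^n(k)$, indexed by $k$ and $\mathbb N^n$. They are subject to one axiom of the form "$R_{j,s}(\bar z)$ implies an equation" for each $j$ and each node $s\in\mathcal T_j$ of length $n$. Thus $\mathcal K$ is the category of models of a finitary universal Horn theory in a countable many-sorted signature.

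It follows that $\mathcal K$ is locally finitely presentable, with limits and filtered colimits computed on underlying structures. Up to isomorphism it has countably many finitely presentable objects, each countable and finitely generated. The functors $P$, $\Gamma$ and $\Phi$ preserve filtered colimits and countability. So $F$ is finitary of size $\aleph_0$.

**Proof of D(2).** The projection $U:\mathcal K\to\mathcal R$ preserves limits and satisfies $UF=PU$. Starting from $\Gamma B\cong G$, define isomorphisms $\phi_n:\Gamma P^nB\to G$ by $\phi_{n+1}\circ\Gamma P^n\tau=\phi_n$. The functor
$$J:(G/\mathcal V)^{\mathbb N}\to\mathcal K,\qquad J(u^n)_n=\bigl(B,(u^n\phi_n)_n\bigr),$$
is an isomorphism onto the fibre of $U$ over $B$. The isomorphisms of pushouts induced by the $\phi_{n+1}^{-1}$ give a natural isomorphism
$$\psi:J\tilde\Phi\to FJ\qquad\text{with }U\psi=\tau.$$

Suppose the terminal chain of $F$ converges at $\delta<\omega_2$, and write $w=w_{\delta+1,\delta}$. The functor $U$ carries this chain to the terminal chain of $P$, so $(UW_\delta,Uw^{-1})$ is a final $P$-coalgebra. Replacing $W_\delta$ by an isomorphic copy, we may assume this coalgebra is $(B,\tau)$. Then
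$$W_\delta=J(T^n)_n,\qquad\psi^{-1}w^{-1}=J(t^n)_n$$
for a sequence $t^n:T^n\to\Phi T^{n+1}$ in $G/\mathcal V$.

Regard each $E_\alpha$ of §5.3 as a constant family. Then $(JE_\alpha,\ \psi\circ Jc_\alpha)$ is a lower chain for $F$. Lemma 1 gives $h:JE_\delta\to W_\delta$ with
$$w^{-1}\circ h\circ J\iota_{\delta+1,\delta}=Fh\circ\psi\circ Jc_\delta.\tag{14}$$
Applying $U$ shows that $Uh$ is an endomorphism of the final coalgebra $B$, so $Uh=\mathrm{id}_B$. Hence $h=J(h^n)_n$ for morphisms $h^n:E_\delta\to T^n$. By naturality of $\psi$, equation (14) becomes (11). This contradicts Lemma 8. $\square$

Finally, assume GCH. For uncountable regular $\mu$ we have $\mu^{<\mu}=\mu$ and $\rho(\mu)=\mu^{++}$, while D(1) excludes the bound $\mu^+$. For $\mu=\aleph_0$ we have $\rho(\mu)=\aleph_3$, while D(2) excludes the bound $\aleph_2$. This completes the proof of Theorem D.

## References

- **[AHM]** J. Adámek, M. Haddadi, S. Milius, *Corecursive algebras, corecursive monads and Bloom monads*, Log. Methods Comput. Sci. 10 (2014); arXiv:1407.4425.
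- **[AMM]** J. Adámek, S. Milius, L. S. Moss, *Terminal coalgebras in countably many steps*, arXiv:2303.11071.
- **[AR]** J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- **[AS]** J. Adámek, L. Sousa, *Graduated categories of presheaves*, arXiv:2609.30444.
- **[B]** M. Barr, *Terminal coalgebras in well-founded set theory*, Theoret. Comput. Sci. 114 (1993).
- **[CUV]** V. Capretta, T. Uustalu, V. Vene, *Corecursive algebras: a study of general structured corecursion*, SBMF 2009, LNCS 5902.
- **[FBF]** O. Flynn-Connolly, H. Basold, C. Ford, *Final coalgebras over R-modules*, arXiv:2611.03174.
- **[K]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[KMV]** P. Karazeris, A. Matzaris, J. Velebil, *Final coalgebras in accessible categories*, arXiv:0905.4883; Math. Structures Comput. Sci. 21 (2011).
- **[L]** T. Leinster, *A general theory of self-similarity*, Adv. Math. 226 (2011).
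- **[MP]** M. Makkai, R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemp. Math. 104, AMS, 1989.
- **[W]** J. Worrell, *Terminal sequences for accessible endofunctors*, Electron. Notes Theor. Comput. Sci. 19 (1999).
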